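\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\dimH}{\dim_{\rm H}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}[section]

\begin{document}

\title[Shrinking targets for arbitrary toral endomorphisms]{Shrinking targets and large intersections for arbitrary toral endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Hausdorff dimension of the shrinking target sets of Hill and Velani for every nonsingular integer matrix. The formula is explicit and involves the factorization of the characteristic polynomial over $\Q$. It holds for all targets, together with the large intersection property, when the shrinking rate is below a threshold, which is infinite for expanding matrices. Above the threshold we find the dimension for rational targets, except at finitely many rates. The proof rests on a lattice point count which governs limsup sets of the form $\{x\colon A_nx\in y_n+C_n+\Z^d \text{ infinitely often}\}$ with convex $C_n$. It gives their dimension for all exponentially growing sequences of real matrices, and a zero--full law for their Hausdorff measures in the lacunary case. We also obtain the dimension of the recurrence sets of all ergodic toral endomorphisms, and treat rectangular targets for expanding matrices with algebraic entries.
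\end{abstract}

\maketitle

\section{Introduction}

For $0<s\le d$, a $G_\delta$ set $F\subset\R^d$ belongs to Falconer's class $\G^s(\R^d)$ if every countable intersection of similar copies of $F$ has Hausdorff dimension at least $s$ \cite{fal94}. The usual way to place a limsup set in this class is a mass transference principle. Beresnevich and Velani \cite{bv06} proved such a principle for balls in 2006. Versions for general open sets are due to Koivusalo and Rams \cite{kr}, Persson \cite{per}, Hu, Li and Yang \cite{hly} and He \cite{he}, and a version for rectangles to Wang and Wu \cite{ww}. These theorems give lower bounds. Whether a bound is sharp depends on how the generating sets are arranged, and this is delicate even for linear maps of the torus.

Let $A$ be a nonsingular $d\times d$ integer matrix, $\psi\colon\N\to[0,1]$ and $z_n\in\R^d$. The shrinking target set of the endomorphism $x\mapsto Ax$ of $\R^d/\Z^d$, lifted to $\R^d$, is
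\[
W_A(\psi)=\{x\in\R^d\colon A^nx\in B(z_n,\psi(n))+\Z^d\ \text{for infinitely many } n\}.
\]
The shrinking rate is
\[
\tau=\liminf_{n\to\infty}\frac{-\log\psi(n)}{n}.
\]

In 1999, Hill and Velani \cite{hv} took up the problem of finding $\dimH W_A(\psi)$. For expanding $A$ they solved it when $\tau$ is large, and for all $\tau$ when $A$ is diagonalizable over $\Q$. In 2023, Li, Liao, Velani and Zorin \cite{llvz} treated real diagonal matrices and rectangular targets. Hu, Persson, Wu and Zhang \cite{hpwz} computed the dimension for hyperbolic $2\times2$ matrices, gave a lower bound for expanding matrices, and showed that a natural candidate formula fails in higher dimensions. Hu, Huang, Li and Wu \cite{hhlw} bounded the dimension from both sides for sequences of matrices, in terms of singular values and successive minima. See \cite{survey} for a recent survey. To our knowledge no general formula was available, even for expanding matrices.

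We begin with a general setting. A \emph{body} is a nonempty bounded open convex set $C\subset\R^d$ with $C=-C$, and $h_C(\xi)=\sup_{u\in C}\xi\cdot u$ is its support function. Given $A_n\in GL_d(\R)$, bodies $C_n$ and points $y_n\in\R^d$, let
\begin{equation}\label{defW}
E_n=\{x\in\R^d\colon A_nx\in y_n+C_n+\Z^d\},\qquad W=\limsup_{n\to\infty}E_n .
\end{equation}

\begin{dfn}\label{defR}
For $H>0$ and $0<s\le d$, put
\[
R_n(H)=\#\{k\in\Z^d\colon h_{C_n}(k)\le1,\ |A_n^Tk|\le H\},\qquad
c_n(s)=\inf_{H\ge1}\frac{H^{d-s}}{R_n(H)} .
\]
\end{dfn}

Note that $0<c_n(s)\le1$. We use two conditions, in which $M\ge1$ and $\kappa>1$ are constants:
\begin{align}
|A_n^Tk|&\ge M^{-1}\kappa^n &&\text{for all } n\ge 1 \text{ and } k\in\Z^d\setminus\{0\},\tag{G}\label{G}\\
A_m^{-1}C_m&\subset M\kappa^{n-m}A_n^{-1}C_n&&\text{for all } m\ge n\ge1.\tag{L}\label{L}
\end{align}

\begin{thm}\label{main}
Assume \eqref{G}.
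\begin{enumerate}
\item Let $s_0=\inf\{s\in(0,d]\colon\sum_nc_n(s)<\infty\}$, with $\inf\varnothing=d$. Then $\dimH W=s_0$, and $W\in\G^{s_0}(\R^d)$ if $s_0>0$.
\item Assume also \eqref{L}. Then for every $s\in(0,d]$ and every ball $B$,
\[
\HH^s(W\cap B)=\begin{cases}0&\text{if }\sum_n c_n(s)<\infty,\\ \HH^s(B)&\text{if }\sum_n c_n(s)=\infty.\end{cases}
\]
\end{enumerate}
\end{thm}

For powers of an integer matrix the numbers $R_n(H)$ can be computed, and no expansion is needed. Write the characteristic polynomial of $A$ as $P_1\cdots P_r$, where the $P_i$ are monic and irreducible over $\Q$, and repetitions are allowed. Put $D_A(0)=d$, and for $\tau>0$ put
\begin{equation}\label{formula}
D_A(\tau)=\min_{\mu}\ \sum_{i=1}^r\min\Bigg\{\deg P_i,\ \sum_{\lambda\colon P_i(\lambda)=0}\frac{\log\max\{|\lambda|,|\mu|\}}{\tau+\log|\mu|}\Bigg\},
\end{equation}
where $\mu$ runs over the eigenvalues of $A$ with $\tau+\log|\mu|>0$. Define
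\[
\tau(P_i)=\begin{cases}\max\{-\log|\lambda|\colon P_i(\lambda)=0\}&\text{if }|P_i(0)|=1,\\ \infty&\text{if }|P_i(0)|>1,\end{cases}
\qquad \tau_A=\min_i\tau(P_i).
\]
In particular $\tau_A=\infty$ when $A$ is expanding, that is, when all eigenvalues have modulus greater than $1$.

\begin{thm}\label{torus}
Let $A$ be a nonsingular integer matrix and let $0\le\tau<\infty$.
\begin{enumerate}
\item For all targets $\{z_n\}$ we have $\dimH W_A(\psi)\le D_A(\tau)$.
\item If $\tau<\tau_A$, then for all targets $\{z_n\}$,
\[
\dimH W_A(\psi)=D_A(\tau)\qquad\text{and}\qquad W_A(\psi)\in\G^{D_A(\tau)}(\R^d).
\]
\item Let $\tau>\tau_A$ differ from every $\tau(P_i)$, and let $z_n=z\in\Q^d$ for all $n$. Then $\dimH W_A(\psi)$ is given by \eqref{formula} after deleting the factors with $\tau(P_i)<\tau$ and their roots. It is $0$ if no factor remains.
\end{enumerate}
\end{thm}

\begin{rem}
(1) If $A$ is expanding and all $P_i$ are linear, then \eqref{formula} is the formula of \cite{hv,llvz}. The factorization has a large effect. For $\tau=\log2$ and an integer $b\ge8$, the matrix $\left(\begin{smallmatrix}2&0\\0&b\end{smallmatrix}\right)$ gives dimension $3/2$. The matrix $\left(\begin{smallmatrix}2&1\\1&b\end{smallmatrix}\right)$ has almost the same eigenvalues, but its dimension tends to $2$ as $b\to\infty$.

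(2) At a rate $\tau=\tau(P_i)$ the dimension need not be a function of $\tau$. Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, let $\lambda$ be its larger eigenvalue and let $z_n=0$. For $\psi(n)=\lambda^{-n}$ the set $W_A(\psi)$ contains a stable segment, while for $\psi(n)=\lambda^{-n}/n$ it equals $\Z^2$. For $\tau\ge\tau_A$ and general targets we prove only the upper bound.

(3) Since $D_A(\tau)\to0$ as $\tau\to\infty$, the dimension is $0$ when $\tau=\infty$.
\end{rem}

The idea of the proof is that one number controls both bounds. The $1/H$-neighbourhood of $E_n$ has density at most a constant times $1/R_n(H)$, which gives covers. The natural measure on $E_n$, averaged at scale $1/H$, has density at most a constant times $R_n(H)$, which gives the matching mass distribution. For Hausdorff measures we also show that $E_n$ and $E_m$ share exponentially few frequencies. For integer matrices, the norm forms of the fields $\Q[t]/(P_i)$ then reduce $R_n(H)$ to a product of volumes.

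Several ingredients come from earlier work. Deriving large intersections from measures on the sets $E_n$ is the method of \cite{per,hly}. The Diophantine nature of the eigendirections was already used in \cite{hpwz}, and the geometry of numbers in \cite{hhlw}. For Lebesgue measure and rectangular targets, laws like Theorem \ref{main}(2) were studied by Chow and Zhou \cite{cz}.

Section 2 collects what we need on large intersections and lattice points. Section 3 contains the proofs of Theorems \ref{main} and \ref{torus}. In Section 4 we give an explicit Jarn\'ik-type theorem, the dimension of recurrence sets, and the dimension for rectangular targets (Theorems \ref{jarnik}, \ref{rec} and \ref{rect}).

\section{Preliminaries}

Balls are open and Euclidean, and $e(t)=e^{2\pi it}$. We write $X\ll Y$ if $X\le cY$ for a constant $c$, and $X\asymp Y$ if $X\ll Y\ll X$. Unless stated otherwise, $c$ depends only on $d$.

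\subsection{Sets with large intersection}

\begin{dfn}\label{ample}
Let $0<s<d$. An open set $U\subset\R^d$ is $s$-ample if there are $L,\rho_0>0$ with the following property. For each ball $B$ of radius $\rho\le\rho_0$ there is a probability measure $\nu$, with compact support in $U\cap B$, such that
\[
\nu(B(x,r))\le L(r/\rho)^s\qquad(x\in\R^d,\ r>0).
\]
\end{dfn}

Similar copies of $s$-ample sets are $s$-ample. The next statement is a variant of results in \cite{fal94,he}. We include the proof because we need it at the exponent $s$ itself.

\begin{pro}\label{inter}
If $U_1,U_2,\dots$ are $s$-ample, then $\HH^s(B\cap\bigcap_jU_j)=\infty$ for every ball $B$. Consequently $\bigcap_jU_j\in\G^s(\R^d)$.
\end{pro}

\begin{proof}
Let $F_0=[0,1]^d$, and let $\mu_0$ be normalized Lebesgue measure on $[1/4,3/4]^d$. Then $\mu_0(B(x,r))\le4^dr^s$. We construct compact sets $F_j\subset F_{j-1}\cap U_j$ and probability measures $\mu_j$ with bounded density, supported in the interior of $F_j$, such that
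\[
\mu_j(B(x,r))\le K_jr^s\quad\text{for all $x$ and $r$, where } K_j<5^d .
\]

Suppose that $\mu_{j-1}$ has density at most $L'$. Take a grid of cubes of side $\rho$, so small that every cube meeting $\supp\mu_{j-1}$ lies in the interior of $F_{j-1}$. For each such cube $I$, let $\nu_I$ be the measure given by Definition \ref{ample} for $U_j$ and the ball inscribed in $I$. After convolution with the uniform measure on a tiny ball, $\nu_I$ has bounded density and keeps its other properties. Put $\mu_j=\sum_I\mu_{j-1}(I)\nu_I$. Then
\[
\frac{\mu_j(B(x,r))}{r^s}\le
\begin{cases}
O(LL'\rho^{d-s})&\text{if } r\le\rho,\\
O(L'\rho^{(d-s)/2})&\text{if }\rho<r\le\sqrt\rho,\\
K_{j-1}(1+\sqrt{d\rho})^s&\text{if } r>\sqrt\rho .
\end{cases}
\]
In the first case the ball meets $O(1)$ cubes, each of mass at most $L'\rho^d$. In the other two we used $\mu_j(B(x,r))\le\mu_{j-1}(B(x,r+\sqrt d\rho))$. So $K_j<5^d$ for small $\rho$. Let $F_j$ be a sufficiently small compact neighbourhood of $\supp\mu_j$.

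A weak limit point $\mu$ of $\{\mu_j\}$ is carried by $\bigcap_jF_j$ and satisfies $\mu(B(x,r))\le5^dr^s$. Hence $\HH^s(F_0\cap\bigcap_jU_j)\ge5^{-d}$. By scaling, every closed cube of side $t$ meets $\bigcap_jU_j$ in a set of $\HH^s$-measure at least $5^{-d}t^s$. A given ball contains at least a constant times $t^{-d}$ disjoint such cubes when $t$ is small, and $s<d$. This proves the first assertion. Applying it to similar copies of the $U_j$ gives the second.
\end{proof}

\subsection{Lattice points in convex bodies}

Let $K\subset\R^d$ be the closure of a body, with successive minima $\lambda_1\le\dots\le\lambda_d$ with respect to $\Z^d$. We use the standard estimates (see \cite{bhw} and \cite[Chapter 3]{tv})
\begin{equation}\label{minima}
\#(\Z^d\cap K)\asymp\prod_{i=1}^d\max\{1,\lambda_i^{-1}\},\qquad \vol K\asymp\prod_{i=1}^d\lambda_i^{-1}.
\end{equation}
In particular $\#(\Z^d\cap K)\gg\vol K$. If $\Z^d\cap K$ spans a space of dimension $a$, then $\lambda_i\le1$ for $i\le a$, and therefore
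\begin{equation}\label{dilate}
t^a\,\#(\Z^d\cap K)\ll\#(\Z^d\cap tK)\ll t^d\,\#(\Z^d\cap K)\qquad(t\ge1).
\end{equation}

\section{Proofs of Theorem \ref{main} and Theorem \ref{torus}}

Fix a smooth function $\varphi\ge0$ with compact support in $B(0,1)$ and $\int\varphi=1$. Fix also a Schwartz function $\Phi\ge0$ such that $\Phi\ge1$ on $B(0,1)$ and $\widehat\Phi$ is supported in $B(0,1/\sqrt d)$. In the setting \eqref{defW}, put $U_N=\bigcup_{n\ge N}E_n$ and
\[
\ell_n=\min_{k\in\Z^d\setminus\{0\}}\max\{h_{C_n}(k),|A_n^Tk|\}.
\]
The first lemma concerns a single set $E_n$, so we omit the index.

\begin{lem}\label{single}
There are a smooth function $w\ge0$ with $\supp w\subset E$, and nonnegative functions
\[
F(x)=\sum_{h_C(k)\le1}f_k\,e(A^Tk\cdot x),\qquad
G_H(x)=\sum_{h_C(k)\le1,\ |A^Tk|\le H}g_{H,k}\,e(A^Tk\cdot x)\quad(H>0),
\]
with sums over $k\in\Z^d$, which have the following properties.
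\begin{enumerate}
\item $w\le F$ and $|f_k|\ll1$.
\item $G_H\ge1$ on $E+B(0,1/H)$, and $|g_{H,k}|\ll1/R(H)$.
\item $\int_{B(x,r)}w\ll r^dR(1/r)$ for all $x$ and $r$.
\item $1/2\le\int\varphi w\le2$ if $\ell\ge\ell_*$, where $\ell_*$ depends only on $d$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By John's theorem there is a linear map $J$ with $JB(0,1)\subset C\subset\sqrt d\,JB(0,1)$. Thus $h_C(k)\le\sqrt d\,|J^Tk|$. Put
\[
w(x)=\frac1{|\det J|}\sum_{p\in\Z^d}\varphi\big(J^{-1}(Ax-y-p)\big)=\sum_{k\in\Z^d}\widehat\varphi(J^Tk)\,e\big(k\cdot(Ax-y)\big),
\]
where the equality is Poisson summation. Define $F$ by the same formula with $\|\varphi\|_\infty\Phi$ in place of $\varphi$. Then $w\le F$, and the coefficients of $F$ are bounded and vanish when $h_C(k)>1$.

(2) Let $S=\{k\in\Z^d\colon h_C(k)\le1/12,\ |A^Tk|\le H/12\}$. By \eqref{dilate}, $\#S\gg R(H)$. Put
\[
G_H(x)=\frac4{(\#S)^2}\Big|\sum_{k\in S}e\big(k\cdot(Ax-y)\big)\Big|^2 .
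\]
Its coefficients are supported on $S-S$ and have modulus at most $4/\#S$. If $x\in E+B(0,1/H)$ and $k\in S$, then $k\cdot(Ax-y)$ is within $1/6$ of an integer. So each term of the sum has real part at least $1/2$, and $G_H(x)\ge1$.

(3) The integral is at most $\int F(u)\Phi((u-x)/r)\,du$. Only the terms of $F$ with $|A^Tk|\le1/r$ contribute, and each contributes $O(r^d)$.

(4) Write $\|k\|=\max\{h_C(k),|A^Tk|\}$. In the Fourier expansion of $\int\varphi w$ the term $k=0$ equals $1$. By the decay of $\widehat\varphi$,
\[
\Big|\int\varphi w-1\Big|\le\sum_{k\ne0}|\widehat\varphi(J^Tk)|\,|\widehat\varphi(-A^Tk)|\ll\sum_{k\ne0}\|k\|^{-2d}.
\]
The lattice $\Z^d$ is $\ell$-separated in the norm $\|\cdot\|$, so it has $O(2^{jd})$ points of norm at most $2^j\ell$. Hence the last sum is $O(\ell^{-2d})$.
\end{proof}

\begin{lem}\label{upper}
If $\sup_nR_n(1)<\infty$ and $\sum_nc_n(s)<\infty$, then $\HH^s(W)=0$.
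\end{lem}

\begin{proof}
Fix $x_0$ and $H\ge1$. By Lemma \ref{single}(2), the volume of $(E_n+B(0,1/H))\cap B(x_0,2)$ is at most
\[
\int G_{n,H}(x)\,\Phi\Big(\frac{x-x_0}2\Big)dx\ll\frac{R_n(1)}{R_n(H)} .
\]
Taking a maximal $2/H$-separated subset, we cover $E_n\cap B(x_0,1)$ by $O(H^dR_n(1)/R_n(H))$ balls of radius $2/H$. Optimizing in $H$ shows that its $s$-dimensional Hausdorff content is $O(R_n(1)c_n(s))$. Summing over $n\ge N$ and letting $N\to\infty$, we find that $W\cap B(x_0,1)$ has content zero, and hence measure zero.
\end{proof}

For lower bounds we pass from a ball $B(x_0,\rho)$ with $\rho\le1$ to the unit ball by the substitution $x=x_0+\rho u$. It replaces $(A_n,C_n,y_n)$ by $(\rho A_n,C_n,y_n-A_nx_0)$. The new quantities satisfy
\begin{equation}\label{rescale}
R_n'(H)=R_n(H/\rho),\qquad \ell_n'\ge\rho\ell_n,\qquad c_n'(s)\ge\rho^{d-s}c_n(s).
\end{equation}

\begin{lem}\label{lower}
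Let $0<s<d$. Suppose that along some infinite set of indices we have $\ell_n\to\infty$ and
\[
R_n(H)\le\max\{1,\varepsilon_nH^{d-s}\}\quad\text{for all } H>0,\qquad\text{where }\varepsilon_n\to0 .
\]
Then $W\in\G^s(\R^d)$.
\end{lem}

\begin{proof}
Fix $N$ and a ball of radius $\rho\le1$, and rescale. By \eqref{rescale} there is $n\ge N$ with $\ell_n'\ge\ell_*$ and $R_n'(H)\le H^{d-s}$ for $H\ge1$. By Lemma \ref{single}, the measure $\varphi w_n\,du$ for the rescaled data has total mass at least $1/2$, and gives mass $O(r^s)$ to every ball of radius $r$. Its support is a compact subset of the rescaled $E_n$ and of the unit ball. So $U_N$ is $s$-ample, and Proposition \ref{inter} applies.
\end{proof}

For Hausdorff measures one index $n$ is not enough. The next lemma bounds the number of frequencies shared by two of the sets. Let $Q_{n,m}(H)$ be the number of pairs $(k,k')\in\Z^d\times\Z^d$ with
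\[
h_{C_m}(k)\le1,\qquad |A_m^Tk|\le H,\qquad h_{C_n}(k')\le1,\qquad|A_m^Tk+A_n^Tk'|\le1 .
\]

\begin{lem}\label{common}
Assume \eqref{L} and let $0<s\le d$. Suppose that for $i\in\{n,m\}$,
\begin{equation}\label{normal}
A_i^{-1}C_i\subset B(0,1)\qquad\text{and}\qquad|A_i^Tk|\ge\kappa^{i/2}\ge3\quad(k\in\Z^d\setminus\{0\}).
\end{equation}
Then for $H\ge1$,
\[
Q_{n,m}(H)\ll1+\kappa^{-\gamma|n-m|}\frac{H^{d-s}}{c_{\max\{n,m\}}(s)},
\]
where $\gamma=\min\{1/2,\ \lfloor d-s\rfloor+1-(d-s)\}>0$ and the constant depends only on $d$ and $M$.
\end{lem}

\begin{proof}
Let $p=\max\{n,m\}$, $q=\min\{n,m\}$ and $j=p-q$. For a pair counted by $Q_{n,m}(H)$, call its members $k_p$ and $k_q$ according to their indices. By \eqref{normal}, $k_p$ determines $k_q$.

The vector $\xi=A_p^Tk_p$ satisfies $|\xi|\le2H$, and $\xi=-A_q^Tk_q+\eta$ with $|\eta|\le1$. Put $D_i=A_i^{-1}C_i$, so that $h_{D_i}(A_i^Tk)=h_{C_i}(k)$. Then $h_{D_q}(\xi)\le2$, and \eqref{L} gives $h_{C_p}(k_p)=h_{D_p}(\xi)\le2M\kappa^{-j}$. Hence $Q_{n,m}(H)\le\#(\Z^d\cap K)$, where
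\[
K=\{u\in\R^d\colon h_{C_p}(u)\le2M\kappa^{-j},\ |A_p^Tu|\le2H\}.
\]
Let $a$ be the dimension of the span of $\Z^d\cap K$. If $a=0$, the count is $1$.

Let $1\le a\le d-s$. The points $A_p^Tk$ with $k\in\Z^d\cap K$ are $\kappa^{p/2}$-separated and lie in an $a$-dimensional closed ball of radius $2H\ge\kappa^{p/2}$. So their number is
\[
\ll(H\kappa^{-p/2})^a\le\kappa^{-j/2}H^{d-s}.
\]
This suffices, because $c_p(s)\le1$.

Let $a>d-s$. Both inequalities in \eqref{dilate} and the definition of $c_p(s)$ give
\[
\#(\Z^d\cap K)\ll\kappa^{-ja}\,\#(\Z^d\cap\kappa^jK)\ll\kappa^{-ja}R_p(\kappa^jH)\le\kappa^{-j(a-d+s)}\frac{H^{d-s}}{c_p(s)} .
\]
Since $a$ is an integer, $a-d+s\ge\gamma$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}}:
By \eqref{G} we have $\ell_n\ge\kappa^n/M$, and $R_n(H)=1$ for $H<\kappa^n/M$. So Lemma \ref{upper} gives $\dimH W\le s_0$ and the convergence case of (2).

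Let $0<s<t<s_0$. Since $\sum_nc_n(t)=\infty$, we have $c_n(t)\ge n^{-2}$ infinitely often. For these $n$ and $H\ge\kappa^n/M\ge1$,
\[
R_n(H)\le n^2H^{d-t}\le n^2(\kappa^n/M)^{s-t}H^{d-s}.
\]
Lemma \ref{lower} gives $W\in\G^s(\R^d)$ for all $s<s_0$, which proves (1).

Now assume \eqref{L} and $\sum_nc_n(s)=\infty$. In the rest of this proof constants may depend on $d,s,M,\kappa$.

\smallskip
\noindent(i) \emph{Construction of a measure.}
Fix $N$ and a ball of radius at most $1$. Rescale it to $B(0,1)$ and drop the primes. Condition \eqref{L} is unchanged, and the series still diverges by \eqref{rescale}. All large indices satisfy \eqref{normal} and $\ell_n\ge\ell_*$. Write $c_n=c_n(s)$, and choose a finite set $\mathcal I$ of such indices, all at least $N$, with
\[
1\le\sum_{n\in\mathcal I}c_n\le2 .
\]
Put $\nu_n=\varphi w_n\,dx$ and $\nu=\sum_{n\in\mathcal I}c_n\nu_n$. Then $\nu$ has compact support in $U_N\cap B(0,1)$, and its total mass lies in $[1/2,4]$. Below, $n$ and $m$ range over $\mathcal I$, and $p=\max\{n,m\}$.

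\smallskip
\noindent(ii) \emph{The case $s=d$.}
By Lemmas \ref{single}(1) and \ref{common},
\[
\int\varphi^2w_nw_m\ll\int\Phi F_nF_m\ll\sup_{H\ge1}Q_{n,m}(H)\ll1+\kappa^{-\gamma|n-m|}/c_p .
\]
Multiplying by $c_nc_m$ and summing, we see that the density of $\nu$ has $L^2$ norm $O(1)$. By the Cauchy--Schwarz inequality, $U_N$ occupies a fixed proportion of every ball of radius at most $1$. The Lebesgue density theorem shows that every $U_N$, and hence $W$, has full measure.

\smallskip
\noindent(iii) \emph{The case $s<d$.}
Let $H$ run over $\{1,2,4,\dots\}$, and put
\[
t_m(H)=c_mH^{s-d}R_m(H)\in(0,1],\qquad
T_m(x)=\sup_H\,t_m(H)\,\mathbf 1_{E_m+B(0,1/H)}(x).
\]
By Lemma \ref{single}(3),
\begin{equation}\label{maximal}
H^s\nu(B(x,1/H))\ll\sum_mT_m(x).
\end{equation}
We claim that $\int\sum_mT_m\,d\nu\ll1$.

Fix $m$. For $i\ge0$ let $H_i$ be the least $H$ with $2^{-i-1}<t_m(H)\le2^{-i}$, omitting those $i$ for which there is none. The $H_i$ are distinct. Since the sets $E_m+B(0,1/H)$ decrease in $H$,
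\[
T_m\le\sum_i2^{-i}\,\mathbf 1_{E_m+B(0,1/H_i)} .
\]
By Lemma \ref{single}(1) and (2),
\[
\nu_n\big(E_m+B(0,1/H)\big)\ll\int\Phi F_nG_{m,H}\ll\frac{Q_{n,m}(H)}{R_m(H)} .
\]
Put $\varepsilon=\kappa^{-\gamma|n-m|}c_m/c_p$. Lemma \ref{common} yields
\[
2^{-i}\nu_n\big(E_m+B(0,1/H_i)\big)\ll c_mH_i^{s-d}Q_{n,m}(H_i)\ll c_mH_i^{s-d}+\varepsilon .
\]
The left side is also $O(2^{-i})$. Since $\sum_iH_i^{s-d}\ll1$, we obtain
\[
\int T_m\,d\nu_n\ll c_m+\sum_i\min\{2^{-i},\varepsilon\}\ll c_m+\sqrt\varepsilon .
\]
Whether $p=n$ or $p=m$, we have $c_n\sqrt{c_m/c_p}\le c_n+c_m$. Therefore
\[
\int\sum_mT_m\,d\nu\ll\sum_{n,m}\Big(c_nc_m+\kappa^{-\gamma|n-m|/2}(c_n+c_m)\Big)\ll1,
\]
as claimed.

By Markov's inequality there is a Borel set $X$ with $\nu(X)\ge1/4$ on which $\sum_mT_m\ll1$. A ball of radius $r\le1/2$ which meets $X$ lies in some $B(x,1/H)$ with $x\in X$ and $1/H<4r$. So by \eqref{maximal}, the restriction of $\nu$ to $X$ gives mass $O(r^s)$ to every ball of radius $r$. The constant does not depend on the ball chosen in (i). Hence every $U_N$ is $s$-ample, and Proposition \ref{inter} gives $\HH^s(W\cap B)=\infty$. \hfill$\square$

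\medskip
We turn to integer matrices. From now on constants may depend on $A$. The next lemma includes the matrices $A^n-I$, which are needed in Section 4.

\begin{lem}\label{count}
Let $A$ be a nonsingular integer matrix. Consider either of the following cases, where $\lambda$ runs over the eigenvalues of $A$:
\begin{enumerate}
\item[(a)] $A_n=A^n$ and $l_\lambda=\log|\lambda|$;
\item[(b)] no eigenvalue is a root of unity, $A_n=A^n-I$ and $l_\lambda=\log\max\{1,|\lambda|\}$.
\end{enumerate}
For $X,H>0$ put $V_i=\prod_{P_i(\lambda)=0}\min\{X,He^{-nl_\lambda}\}$. There are numbers $\Theta_n=e^{o(n)}$, independent of $X$ and $H$, such that
\[
\Theta_n^{-1}\prod_{i=1}^r\max\{1,V_i\}\le\#\{k\in\Z^d\colon|k|\le X,\ |A_n^Tk|\le H\}\le\Theta_n\prod_{i=1}^r\max\{1,V_i\}.
\]
If all $V_i<\Theta_n^{-1}$, then only $k=0$ is counted. In case (a), if $A$ is diagonalizable over $\mathbb C$, then $\Theta_n$ can be taken constant.
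\end{lem}

\begin{proof}
Let $\pi_\lambda$ be the spectral projection onto the generalized eigenspace of $A^T$ for $\lambda$. On this space $(A^T)^n=\lambda^n(I+N_n)$, where $N_n$ is nilpotent of norm $O(n^d)$. In case (b),
\[
(A^T)^n-I=(\lambda^n-1)\Big(I+\frac{\lambda^n}{\lambda^n-1}N_n\Big),\qquad|\lambda^n-1|=e^{nl_\lambda+o(n)}.
\]
The last estimate is clear if $|\lambda|\ne1$, and is Gelfond's theorem \cite{gel} if $|\lambda|=1$. Inverting the unipotent factors by a finite geometric series, we obtain in both cases
\begin{equation}\label{growth}
|A_n^Tk|=e^{o(n)}\max_\lambda e^{nl_\lambda}|\pi_\lambda k|,
\end{equation}
uniformly in $k$. So the set to be counted lies between two dilates, by factors $e^{o(n)}$, of
\[
\{k\colon|\pi_\lambda k|\le b_\lambda\text{ for all }\lambda\},\qquad b_\lambda=\min\{X,He^{-nl_\lambda}\}.
\]
In case (a) with $A$ diagonalizable, these factors are constants.

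Let $S$ be the semisimple part of $A^T$. It is a rational matrix with the same characteristic polynomial and the same spectral projections. With $t$ acting as $S$, there is an isomorphism of $\Q[t]$-modules
\[
\Q^d\longrightarrow\bigoplus_{i=1}^r\Q[t]/(P_i),\qquad k\longmapsto(\alpha_1,\dots,\alpha_r),
\]
and $|\pi_\lambda k|\asymp\max\{|\alpha_i(\lambda)|\colon P_i(\lambda)=0\}$. The image of $\Z^d$ lies between $q\Lambda$ and $q^{-1}\Lambda$ for some $q\in\N$, where $\Lambda=\bigoplus_i\Z[t]/(P_i)$. It therefore suffices to prove the following classical fact for each $P=P_i$: with $V=\prod_{P(\lambda)=0}b_\lambda$, the convex set
\[
K=\{\alpha\in\R[t]/(P)\colon|\alpha(\lambda)|\le b_\lambda\text{ whenever }P(\lambda)=0\}
\]
contains $\asymp\max\{1,V\}$ points of $\Z[t]/(P)$, and only the point $0$ if $V<1$.

If $\alpha\in\Z[t]/(P)$ is nonzero, then its norm $\prod_{P(\lambda)=0}\alpha(\lambda)$ is a nonzero integer, because $P$ is irreducible. This settles the case $V<1$. If $V\ge1$, it shows that $(2V)^{-1/\deg P}K$ contains only one lattice point, so $K$ contains $O(V)$ of them by \eqref{dilate}. Finally, $b_\lambda=b_{\bar\lambda}$ implies $\vol K\asymp V$, and \eqref{minima} gives the lower bound.
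\end{proof}

\noindent\textbf{Proof of Theorem \ref{torus}}:
Discard the indices with $\psi(n)=0$, and take $A_n=A^n$, $C_n=B(0,\psi(n))$ and $y_n=z_n$. Then $h_{C_n}(k)=\psi(n)|k|$. With $l_\lambda=\log|\lambda|$, define
\[
g_\tau(\sigma)=\sum_{i=1}^r\max\Big\{0,\sum_{P_i(\lambda)=0}\min\{\tau,\sigma-l_\lambda\}\Big\}.
\]
If $\psi(n)=e^{-\tau_nn}$, then Lemma \ref{count} says that
\begin{equation}\label{asym}
R_n(e^{\sigma n})=\exp\big(ng_{\tau_n}(\sigma)+o(n)\big)\qquad\text{uniformly in }\sigma .
\end{equation}
We first check that
\begin{equation}\label{sup}
D_A(\tau)=d-\sup_{\sigma>0}\frac{g_\tau(\sigma)}\sigma .
\end{equation}
This is clear for $\tau=0$, so let $\tau>0$. We have $g_\tau(0)=0$, because $\sum_{P_i(\lambda)=0}l_\lambda\ge0$. The function $g_\tau$ is convex on each interval whose interior avoids the points $\tau+l_\mu$, and it is constant after the last of these points. So the supremum is attained at some $\sigma=\tau+l_\mu>0$. At such a point $\sigma-\min\{\tau,\sigma-l_\lambda\}=\max\{l_\mu,l_\lambda\}$, and \eqref{sup} becomes \eqref{formula}. Write $D=D_A(\tau)$.

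(1) We may assume that $D<d$, so $\tau>0$. Let $D<s<d$. By \eqref{sup} there are $\sigma>0$ and $\tau'<\tau$ with $g_{\tau'}(\sigma)>(d-s)\sigma$. For large $n$ we have $\tau_n\ge\tau'$, so $c_n(s)\le e^{(d-s)\sigma n}/R_n(e^{\sigma n})$ decays exponentially by \eqref{asym}. Also $R_n(1)\le2d+1$, since $A_n^T$ maps $\Z^d$ injectively into $\Z^d$. Lemma \ref{upper} gives $\HH^s(W_A(\psi))=0$.

(2) Choose $\tau'\in(\tau,\tau_A)$. Then
\begin{equation}\label{negative}
\sum_{P_i(\lambda)=0}\min\{\tau',-l_\lambda\}<0\qquad(1\le i\le r).
\end{equation}
Indeed, the sum is at most $-\log|P_i(0)|$, and when $|P_i(0)|=1$ it is strictly smaller because $\tau'<\tau(P_i)$. By continuity there is $\sigma_0>0$ with $\sum_{P_i(\lambda)=0}\min\{\tau',\sigma_0-l_\lambda\}<0$ for all $i$. In particular $g_\tau$ vanishes on $[0,\sigma_0]$. Its slopes are at most $d$, so $D>0$. By Lemma \ref{count}, for large $n$ no $k\ne0$ satisfies both $|k|\le e^{\tau'n}$ and $|A_n^Tk|\le e^{\sigma_0n}$.

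Restrict to a subsequence along which $\tau_n\to\tau$. For large $n$ in it, $R_n(H)=1$ for $H\le e^{\sigma_0n}$, and
\[
\ell_n\ge\min\{e^{(\tau'-\tau_n)n},e^{\sigma_0n}\}\to\infty .
\]
Let $0<s<D$. Since $|g_{\tau_n}-g_\tau|\le d|\tau_n-\tau|$, formulas \eqref{asym} and \eqref{sup} give, uniformly for $H\ge e^{\sigma_0n}$,
\[
R_n(H)\le e^{o(n)}H^{d-D}\le e^{-(D-s)\sigma_0n+o(n)}H^{d-s}.
\]
By Lemma \ref{lower}, $W_A(\psi)\in\G^s(\R^d)$ for every $s<D$. Together with (1) this proves (2).

(3) Split $\R^d=Y_1\oplus Y_2$ into rational $A$-invariant subspaces, where $Y_1$ corresponds to the factors with $\tau(P_i)<\tau$ and $Y_2$ to the others. Let $\pi_1,\pi_2$ be the projections and $\Lambda_j=Y_j\cap\Z^d$. Since $\det(A|_{Y_1})=\pm1$, we have $A\Lambda_1=\Lambda_1$. Choose $q\in\N$ such that $q^{-1}\Lambda_1$ contains $\pi_1z$ and $\pi_1\Z^d$.

If $x\in E_n$, then the distance from $\pi_1x$ to $q^{-1}\Lambda_1$ is $O(\psi(n)\|A^{-n}|_{Y_1}\|)$. This tends to $0$ by the choice of $Y_1$. Hence $\pi_1W_A(\psi)$ lies in the countable set $q^{-1}\Lambda_1$, and we are done if $Y_2=\{0\}$. Otherwise $\pi_2W_A(\psi)$ lies in a shrinking target set for $A|_{Y_2}$ and the lattice $\pi_2\Z^d$, with radii $O(\psi(n))$. By (1), $\dimH W_A(\psi)\le D_{A|_{Y_2}}(\tau)$.

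Conversely, the points $A^{-n}\pi_1z$ fall into finitely many classes modulo $\Lambda_1$. Choose $b\in Y_1$ and a subsequence along which $\tau_n\to\tau$ and $A^nb\in\pi_1z+\Lambda_1$. Then $W_A(\psi)$ contains $b+x$ whenever $x\in Y_2$ and $A^nx\in B(\pi_2z,\psi(n))+\Lambda_2$ for infinitely many $n$ in this subsequence. Since $\tau<\tau_{A|_{Y_2}}$, part (2), with $\psi$ set to zero off the subsequence, shows that these $x$ form a set of dimension $D_{A|_{Y_2}}(\tau)$. \hfill$\square$

\section{Applications}

\subsection{Hausdorff measure of shrinking target sets}

If $A$ is expanding, then $\|A^{-j}\|\le M\kappa^{-j}$ for some $M\ge1$ and $\kappa>1$. So \eqref{G} and \eqref{L} hold for $A_n=A^n$ and $C_n=B(0,\psi(n))$ whenever $\psi$ is positive and nonincreasing. Theorem \ref{main}(2) thus determines $\HH^s(W_A(\psi))$ for every expanding matrix. In the absence of Jordan blocks the series has a closed form.

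\begin{thm}\label{jarnik}
Let $A$ be an expanding integer matrix which is diagonalizable over $\mathbb C$, let $\psi\colon\N\to(0,1]$ be nonincreasing, and let $0<s\le d$. For all targets and every ball $B$, the measure $\HH^s(W_A(\psi)\cap B)$ equals $0$ or $\HH^s(B)$ according as
\[
\sum_{n=1}^\infty\ \min_\mu\ \Big(\frac{\psi(n)}{|\mu|^n}\Big)^s\prod_{i=1}^r\min\Bigg\{\Big(\frac{|\mu|^n}{\psi(n)}\Big)^{\deg P_i},\ \prod_{P_i(\lambda)=0}\max\{|\lambda|,|\mu|\}^n\Bigg\}
\]
converges or diverges. Here $\mu$ runs over the eigenvalues of $A$.
\end{thm}

\begin{proof}
By Lemma \ref{count} with $X=1/\psi(n)$,
\[
\frac{H^{d-s}}{R_n(H)}\asymp H^{-s}\prod_{i=1}^r\min\Big\{H^{\deg P_i},\prod_{P_i(\lambda)=0}\max\{H\psi(n),|\lambda|^n\}\Big\}.
\]
The logarithm of the right side is concave in $\log H$ on each interval whose interior avoids the points $H=|\mu|^n/\psi(n)$, and it is nondecreasing after the last of them. So the infimum over $H\ge1$ is attained at one of these points or at $H=1$, where the value is $1$. If $u_n$ denotes the $n$th term of the series, we get $c_n(s)\asymp\min\{1,u_n\}$. Now apply Theorem \ref{main}(2).
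\end{proof}

\subsection{Recurrence sets}

For an integer matrix $A$, let
\[
\mathcal R_A(\psi)=\{x\in\R^d\colon A^nx\in B(x,\psi(n))+\Z^d\ \text{for infinitely many }n\}.
\]
Hu and Persson \cite{hp} found its dimension for hyperbolic automorphisms of the two-dimensional torus. We treat all ergodic endomorphisms, that is, all nonsingular $A$ without roots of unity among their eigenvalues. Write $\log^+t=\log\max\{1,t\}$.

\begin{thm}\label{rec}
Let $A$ be an ergodic nonsingular integer matrix and $0<\tau<\infty$. Then $\dimH\mathcal R_A(\psi)=D$ and $\mathcal R_A(\psi)\in\G^D(\R^d)$, where
\[
D=\min_{\mu}\ \sum_{i=1}^r\min\Bigg\{\deg P_i,\ \sum_{P_i(\lambda)=0}\frac{\log^+\max\{|\lambda|,|\mu|\}}{\tau+\log^+|\mu|}\Bigg\}
\]
and $\mu$ runs over all eigenvalues of $A$.
\end{thm}

\begin{proof}
The set has the form \eqref{defW} with $A_n=A^n-I$ and $y_n=0$. Put $l_\lambda=\log^+|\lambda|$. The proofs of Theorem \ref{torus}(1) and (2) used only that the $A_n$ are nonsingular integer matrices, that $\sum_{P_i(\lambda)=0}l_\lambda\ge0$, Lemma \ref{count}, and inequality \eqref{negative} for some $\tau'>\tau$. The first two facts are clear, and case (b) of the lemma applies. By Kronecker's theorem every $P_i$ has a root of modulus greater than $1$, so \eqref{negative} holds for every $\tau'>0$.
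\end{proof}

For a hyperbolic automorphism in dimension two with expanding eigenvalue $\lambda$, the formula reduces to $\min\{2\log|\lambda|/(\tau+\log|\lambda|),\ \log|\lambda|/\tau\}$, in agreement with \cite{hp}.

\subsection{Limsup sets generated by rectangles}

Now let $A$ be an expanding matrix with real algebraic entries, not necessarily integers. Let $\tau_1,\dots,\tau_d\ge0$, and consider \eqref{defW} with
\[
A_n=A^n,\qquad C_n=\prod_{i=1}^d(-e^{-\tau_in},e^{-\tau_in}).
\]
The sides of the targets need not be related to the eigendirections, so all rational subspaces play a role. For $\sigma>0$ put
\[
K_n(\sigma)=\{\xi\in\R^d\colon|\xi_i|\le e^{\tau_in}\text{ for all }i,\ |(A^T)^n\xi|\le e^{\sigma n}\}.
\]

\begin{thm}\label{rect}
For each rational subspace $V\ne\{0\}$ the limit
\[
v_V(\sigma)=\lim_{n\to\infty}\frac1n\log\vol_V\big(V\cap K_n(\sigma)\big)
\]
exists. The functions $v_V$ are piecewise linear, and only finitely many of them are distinct. Put $v_{\{0\}}=0$. For all $\{y_n\}$ we have $\dimH W=D$ and $W\in\G^D(\R^d)$, where
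\[
D=d-\sup_{\sigma>0}\ \max_V\frac{v_V(\sigma)}\sigma .
\]
\end{thm}

The norm form is replaced here by Schmidt's Strong Subspace Theorem.

\begin{thm}[{\cite[Chapter VI, Theorem 3A]{sch}}]\label{sst}
Let $L_1,\dots,L_d$ be independent linear forms with real algebraic coefficients, and let $b_1+\dots+b_d=0$. Let $\lambda_1(Q)\le\dots\le\lambda_d(Q)$ be the successive minima of $\{\xi\colon|L_i(\xi)|\le Q^{b_i}\text{ for all }i\}$. Suppose that $1\le a<d$, $\delta>0$, and $\lambda_a(Q)<Q^{-\delta}\lambda_{a+1}(Q)$ for an unbounded set of $Q$. Then there is a rational subspace $V$ of dimension $a$ such that, for an unbounded subset of these $Q$, the first $a$ minima are attained by points of $V$.
\end{thm}

The condition $\sum_i b_i=0$ can be dropped, since a dilation multiplies all minima by the same factor.

\medskip
\noindent\textbf{Proof of Theorem \ref{rect}}:
Consider two filtrations of $\R^d$. The first consists of the spaces $X_t$ spanned by the coordinate vectors $e_i$ with $\tau_i\ge t$. The second consists of the spaces $Y_l$ of real vectors in the sum of the generalized eigenspaces of $A^T$ with $\log|\lambda|\le l$. Both are defined over the field of real algebraic numbers. Any two filtrations have a common adapted basis, so there is a basis $u_1,\dots,u_d$ over this field such that each $X_t$ and each $Y_l$ is spanned by a subset of it. Let $L_1,\dots,L_d$ be the dual basis, and put
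\[
t_i=\max\{t\colon u_i\in X_t\},\qquad l_i=\min\{l\colon u_i\in Y_l\}.
\]
A change between bases adapted to the same filtration is block triangular. Together with \eqref{growth}, which holds for the powers of any invertible matrix, this gives
\[
\max_ie^{-\tau_in}|\xi_i|\asymp\max_ie^{-t_in}|L_i(\xi)|,\qquad|(A^T)^n\xi|=e^{o(n)}\max_ie^{l_in}|L_i(\xi)| .
\]
So $K_n(\sigma)$ lies between two dilates, by factors $e^{o(n)}$, of
\[
\Pi_n=\{\xi\colon|L_i(\xi)|\le e^{b_in}\text{ for all }i\},\qquad b_i=\min\{t_i,\sigma-l_i\}.
\]
It follows that
\begin{equation}\label{vV}
v_V(\sigma)=\min_I\sum_{i\in I}\min\{t_i,\sigma-l_i\},
\end{equation}
where $I$ runs over the sets for which $\{L_i|_V\}_{i\in I}$ is a basis of the dual of $V$. Indeed, each such $I$ gives an upper bound for $\vol_V(V\cap\Pi_n)$. For the lower bound, choose $I$ maximizing the absolute determinant of the forms $e^{-b_in}L_i|_V$, $i\in I$. By Cramer's rule, the other normalized forms are combinations of these with coefficients of modulus at most $1$. This proves \eqref{vV} and the assertions about $v_V$.

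Put $g=\max_Vv_V$. We claim that for each $\sigma>0$,
\begin{equation}\label{limit}
\lim_{n\to\infty}\frac1n\log R_n(e^{\sigma n})=g(\sigma).
\end{equation}
By \eqref{dilate}, $R_n(e^{\sigma n})=e^{o(n)}\#(\Z^d\cap\Pi_n)$. Applying \eqref{minima} inside each $V$ shows that the lower limit is at least $g(\sigma)$.

Now take a subsequence which realizes the upper limit, and along which the successive minima of $\Pi_n$ satisfy $n^{-1}\log\lambda_i\to m_i$. Let $a$ be the number of negative $m_i$. By \eqref{minima} the upper limit equals $-(m_1+\dots+m_a)$. If $a=0$ or $a=d$, this is $v_V(\sigma)$ with $V=\{0\}$ or $V=\R^d$. Otherwise $m_a<m_{a+1}$. By Theorem \ref{sst}, along a further subsequence $\lambda_1,\dots,\lambda_a$ are the successive minima of $V\cap\Pi_n$ for one rational subspace $V$ of dimension $a$. The second estimate in \eqref{minima}, applied in $V$, gives $-(m_1+\dots+m_a)=v_V(\sigma)$. This proves \eqref{limit}.

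The functions of $\sigma$ on the left of \eqref{limit} are nondecreasing, and they are constant beyond a fixed $\sigma_1$. As $g$ is continuous, the convergence is uniform. Condition \eqref{G} holds, so for large $n$ these functions vanish on a fixed interval $[0,\sigma_0]$. Thus $g$ vanishes there too. Its slopes are at most $d$ by \eqref{vV}, so $D>0$. It follows that $c_n(s)$ decays exponentially if $s>D$, and that $c_n(s)=1$ for large $n$ if $s<D$. Theorem \ref{main}(1) completes the proof. \hfill$\square$

\end{document}
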